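\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\expspace}{\ensuremath{\mathsf{EXPSPACE}}}
\renewcommand{\vec}[1]{\bm{#1}}

\title{A Short Proof of Regular Separability for Bidirected VASS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two languages are regularly separable if some regular language includes the first and avoids the second. Orlikowski and Zetzsche recently proved that disjoint languages of alphabetically bidirected VASS are always regularly separable, and deduced that regular separability is \expspace-complete for these systems. We give a short elementary proof. Our argument for separability uses only Dickson's lemma and the structure theorem for finitely generated abelian groups. It also identifies the separator: for a suitable $n$, it suffices to simulate the first VASS while storing each counter exactly below $n$, and modulo $n$ otherwise.

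A few further lines give the corresponding equivalence of separability and disjointness for integer VASS.
\end{abstract}

\section{Introduction}

In the \emph{regular separability} problem, one is given languages $L_1,L_2\subseteq\Sigma^*$ and must decide whether some regular language $S$ satisfies $L_1\subseteq S\subseteq\Sigma^*\setminus L_2$. Such an $S$ is a finite-state certificate of disjointness. The problem is undecidable for context-free languages~\cite{SW76}. For \emph{vector addition systems with states} (VASS), decidability was first obtained in special cases, including integer VASS~\cite{CCLP17parikh}, dimension one~\cite{CL19} and coverability languages~\cite{CLMMKS18}. Keskin and Meyer~\cite{KM24} then proved the general problem Ackermann-complete.

\paragraph{Bidirected VASS}
Orlikowski and Zetzsche~\cite{OZ26} found a subclass with much lower complexity. In an \emph{alphabetically bidirected} VASS, each letter $a$ has an opposite $\bar a$, and each transition reading $a$ can be undone by one reading $\bar a$. Their main theorem states that regular separability is \expspace-complete for this class. The work lies in showing that disjoint languages in the class are regularly separable. Both complexity bounds are then inherited from bidirected reachability~\cite{MM82}.

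Their proof of separability, the only one we know of, has three stages. The first treats integer VASS. It adapts the determinisation, skeleton and cycle-counting reductions of~\cite{CCLP17parikh}, and applies a characterisation of inseparable hyperlinear sets from~\cite{CKZ24}. The second treats VASS whose counters are simultaneously unbounded, using the first stage and the separability theorem for well-structured transition systems (see~\cite{CLMMKS18}). The third is an induction that removes one bounded counter at a time, based on a lemma from~\cite{GMZ22}.

\paragraph{Contributions}
We prove the same theorem without these stages and without the results on which they rest. The separator is a quotient of the configuration graph of the first VASS, in which counter values are identified if they are at least $n$ and agree modulo $n$. The existence of a suitable $n$ follows from two claims, each with a one-paragraph proof. As in~\cite{OZ26}, the VASS may be nondeterministic and have $\varepsilon$-transitions, their dimension is part of the input, and updates are written in binary.

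\paragraph{Key insights}
Disjointness means that, in the product of the two VASS, the initial configuration $s$ cannot reach the final configuration $t$. We consider the set $X_n(s)$ of configurations that become reachable from $s$ once suitable non-negative multiples of $n$ are added to their counters. If $n$ exceeds all entries of the finitely many minimal reachable configurations, then membership in $X_n(s)$ depends only on the counters up to threshold $n$ and modulo $n$. Thus, if $X_n(s)$ misses $t$, or $X_n(t)$ misses $s$, then passing to the quotient creates no path from $s$ to $t$. If neither happens for any large $n$, a divisibility argument in $\Z^d$ shows that $s$ reaches $t$ after all.

\paragraph{Connection to earlier work}
The product construction and the passage from separability to the complexity bounds follow~\cite{OZ26}. Our use of both $X_n(s)$ and $X_n(t)$ corresponds to their use of forward and backward coverability. Counting up to a threshold and modulo $n$ is the $n$-approximation of Czerwi\'nski and Lasota~\cite{CL19} for one counter. For vectors, it is the unary equivalence of Clemente, Czerwi\'nski, Lasota and Paperman~\cite{CCLP17sets}, who also use Fact~\ref{fact:group} below. Obtaining a separator from an invariant of the product is the approach of~\cite{CLMMKS18}. Describing a congruence class by its minimal elements and its periods goes back at least to Eilenberg and Sch\"utzenberger~\cite{ES69}.

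Finally, Proposition~\ref{prop:invariant} is a form of Malcev's theorem that finitely generated commutative semigroups are residually finite~\cite{Mal58}, for the semigroup with a generator per state and per counter, and a relation per transition. Malcev's argument uses ring theory, and proofs by semigroup theory are due to Lallement~\cite{Lal71} and Carlisle~\cite{Car71}. We do not assume this theorem. What we add is the observation that it accounts for the result of~\cite{OZ26}, and a direct proof of the required form through the sets $X_n$.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:vass} proves the main theorem. Section~\ref{sec:zvass}, which is not needed for it, transfers the argument to integer VASS.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notions}
Vectors are ordered componentwise, and $\vec v(i)$ is the $i$-th entry of $\vec v$. We need one textbook fact.

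\begin{fact}\label{fact:group}
Let $G$ be a subgroup of $\Z^d$. If $\vec v\in G+n\Z^d$ for all sufficiently large $n$, then $\vec v\in G$.
\end{fact}
\begin{proof}
The group $\Z^d/G$ is a finite direct sum of cyclic groups, and the image of $\vec v$ in each summand is divisible by every large $n$. In a cyclic group, only $0$ has this property.
\end{proof}

\paragraph{Vector addition systems with states}
A $d$-dimensional VASS $V=(\Sigma,Q,\delta,q_{\mathrm{in}},q_{\mathrm{fin}})$ has a finite alphabet $\Sigma$, a finite set $Q$ of states containing $q_{\mathrm{in}}$ and $q_{\mathrm{fin}}$, and a finite set of transitions $\delta\subseteq Q\times\Sigma_\varepsilon\times\Z^d\times Q$, where $\Sigma_\varepsilon=\Sigma\cup\{\varepsilon\}$. Its \emph{configurations} are written $q(\vec x)$ with $q\in Q$ and $\vec x\in\N^d$. A transition $(p,a,\vec v,q)$ gives a \emph{step} $p(\vec x)\xrightarrow{a}q(\vec x+\vec v)$ whenever $\vec x,\vec x+\vec v\in\N^d$. A \emph{run} is a possibly empty sequence of consecutive steps. The language $L(V)$ consists of the words read by runs from the \emph{initial configuration} $q_{\mathrm{in}}(\vec 0)$ to the \emph{final configuration} $q_{\mathrm{fin}}(\vec 0)$. Numbers in the input are given in binary.

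For $c=q(\vec x)$ we put $c+\vec u=q(\vec x+\vec u)$, and we write $c\le c'$ if $c'=c+\vec u$ for some $\vec u\in\N^d$. By \emph{Dickson's lemma}, every set of configurations has finitely many minimal elements, and each of its members lies above one of them.

\paragraph{Bidirected VASS}
A VASS is \emph{bidirected} if each transition $(p,a,\vec v,q)$ is accompanied by some transition $(q,b,-\vec v,p)$. Suppose now that the letters of $\Sigma$ come in pairs $a,\bar a$, with $\bar{\bar a}=a$ and $\bar\varepsilon=\varepsilon$. The VASS is \emph{alphabetically bidirected} if one can always take $b=\bar a$.

In a bidirected VASS, we write $c\sim c'$ if there is a run from $c$ to $c'$. Since steps can be undone, $\sim$ is an equivalence relation. Since runs can be shifted upwards,
\begin{equation}\label{eq:shift}
c\sim c'\quad\Longrightarrow\quad c+\vec u\sim c'+\vec u\qquad\text{for all }\vec u\in\N^d.
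\end{equation}
For the complexity bounds, and only for those, we use the same classical result as~\cite{OZ26}. It is the theorem of Mayr and Meyer on the word problem for commutative semigroups, phrased for VASS. For the upper bound with binary updates, see also~\cite{Ler13}.

\begin{theorem}[\cite{MM82}]\label{thm:mm}
Deciding whether the initial configuration of a given bidirected VASS can reach the final one is \expspace-complete.
\end{theorem}

\paragraph{Products}
We assume that every state $q$ has an idle loop $(q,\varepsilon,\vec 0,q)$. Adding these loops preserves the language and alphabetic bidirectedness. They allow us to pad two runs over the same word so that they have the same sequence of labels from $\Sigma_\varepsilon$.

For VASS $V_1,V_2$ over $\Sigma$, the \emph{product} $V_1\times V_2$ has pairs of states as its states. It has a transition $((p_1,p_2),a,(\vec v_1,\vec v_2),(q_1,q_2))$ whenever $a\in\Sigma_\varepsilon$ and $(p_j,a,\vec v_j,q_j)$ is a transition of $V_j$ for $j=1,2$. We view its configurations as pairs of configurations. The initial one is the pair of initial configurations, and likewise for the final one. By padding, $L(V_1\times V_2)=L(V_1)\cap L(V_2)$. If $V_1$ and $V_2$ are alphabetically bidirected, so is their product, because the reverses of two $a$-transitions both read $\bar a$.

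\section{VASS}\label{sec:vass}

Our goal is the main theorem of Orlikowski and Zetzsche~\cite{OZ26}.

\begin{theorem}\label{thm:main}
It is \expspace-complete to decide whether the languages of two given alphabetically bidirected VASS are regularly separable.
\end{theorem}

As in their work, it is a consequence of the following equivalence.

\begin{lemma}\label{lem:equivalence}
The languages of two alphabetically bidirected VASS are regularly separable exactly when they are disjoint.
\end{lemma}

We first deduce the theorem, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:equivalence}, $L(V_1)$ and $L(V_2)$ are regularly separable if and only if the final configuration of $V_1\times V_2$ is unreachable. The product is bidirected and has polynomial size. As \expspace{} is closed under complement, Theorem~\ref{thm:mm} gives the upper bound.

For the lower bound, take a bidirected VASS $V$. Obtain $V_1$ by replacing each transition with two copies, labelled $a$ and $\bar a$. Let $V_2$ have a single state with zero-effect loops labelled $a$ and $\bar a$. Both are alphabetically bidirected, and $L(V_2)=\{a,\bar a\}^*$. Hence their languages are regularly separable if and only if $L(V_1)=\emptyset$, that is, if and only if the final configuration of $V$ is unreachable.
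\end{proof}

\paragraph{Invariants}
For $n\ge1$ and $x,y\in\N$, define
\[
x\equiv_n y\quad\Longleftrightarrow\quad x=y\ \text{ or }\ \bigl(x,y\ge n\text{ and $n$ divides }x-y\bigr).
\]
This equivalence has $2n$ classes. Two configurations are $\equiv_n$-equivalent if they have the same state and their counters are equivalent coordinate by coordinate. An \emph{$n$-invariant} of a bidirected VASS is a set of configurations that is closed under both $\sim$ and $\equiv_n$.

\begin{proposition}\label{prop:invariant}
Let $s\not\sim t$ be configurations of a bidirected VASS. Then for some $n\ge1$, there is an $n$-invariant containing exactly one of $s$ and $t$.
\end{proposition}

\paragraph{From an invariant to a separator}
Given the proposition, a quotient of the first VASS serves as the separator.

\begin{proof}[Proof of Lemma~\ref{lem:equivalence}]
Separable languages are disjoint. Conversely, let $V_1,V_2$ be alphabetically bidirected with $L(V_1)\cap L(V_2)=\emptyset$. Then the initial configuration $s$ and the final configuration $t$ of $V_1\times V_2$ satisfy $s\not\sim t$. Take $n$ from Proposition~\ref{prop:invariant}.

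Let $A$ be the finite automaton whose states are the $\equiv_n$-classes $[c]$ of configurations of $V_1$, with an edge $[c]\xrightarrow{a}[c']$ for every step $c\xrightarrow{a}c'$ of $V_1$. Its initial and final states are the classes of the initial and final configurations of $V_1$. Then $L(A)$ is regular and includes $L(V_1)$.

Suppose that $A$ and $V_2$ accept a common word. After padding with idle loops, they have accepting runs
\[
[c_0]\xrightarrow{a_1}[c_1]\xrightarrow{a_2}\cdots\xrightarrow{a_\ell}[c_\ell]
\qquad\text{and}\qquad
e_0\xrightarrow{a_1}e_1\xrightarrow{a_2}\cdots\xrightarrow{a_\ell}e_\ell
\]
with $(c_0,e_0)=s$ and $(c_\ell,e_\ell)=t$. The $k$-th edge of the first run comes from a step $b\xrightarrow{a_k}b'$ of $V_1$ with $b\equiv_n c_{k-1}$ and $b'\equiv_n c_k$. In $V_1\times V_2$ we therefore have
\[
(c_{k-1},e_{k-1})\ \equiv_n\ (b,e_{k-1})\ \sim\ (b',e_k)\ \equiv_n\ (c_k,e_k).
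\]
So every $n$-invariant contains both or neither of $s$ and $t$, contrary to the choice of $n$. Thus $L(A)\cap L(V_2)=\emptyset$.
\end{proof}

\paragraph{Constructing invariants}
It remains to prove Proposition~\ref{prop:invariant}. Fix a $d$-dimensional bidirected VASS. For a configuration $s$ and $n\ge1$, let
\[
X_n(s)=\{c \mid c+n\vec u\sim s\text{ for some }\vec u\in\N^d\}.
\]
This set contains $s$, and it is closed under $\sim$ by~\eqref{eq:shift}.

\begin{claim}\label{clm:closed}
For all sufficiently large $n$, the set $X_n(s)$ is an $n$-invariant.
\end{claim}
\begin{proof}
By Dickson's lemma, the $\sim$-class of $s$ has finitely many minimal elements. Let $n$ exceed all their counter values. Suppose that $c+n\vec u\sim s$ with $\vec u\in\N^d$, and that $c'\equiv_n c$. We must show $c'\in X_n(s)$.

Write $c+n\vec u=m+\vec w$, where $m$ is one of the minimal elements and $\vec w\in\N^d$. Then $m\sim s\sim m+\vec w$, so repeated use of~\eqref{eq:shift} gives $m+k\vec w\sim s$ for all $k\in\N$. Next, write $c=c'+n\vec z$ with $\vec z\in\Z^d$. If $\vec z(i)\ne0$, then counter $i$ is at least $n$ in $c$ and less than $n$ in $m$, so $\vec w(i)\ge1$. Hence $\vec z+\vec u+k\vec w\in\N^d$ for large $k$, and
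\[
c'+n(\vec z+\vec u+k\vec w)\ =\ m+(1+nk)\vec w\ \sim\ s.\qedhere
\]
\end{proof}

\paragraph{Choosing the modulus}
We now show that these sets distinguish inequivalent configurations.

\begin{claim}\label{clm:modulus}
If $t\in X_n(s)$ and $s\in X_n(t)$ for all sufficiently large $n$, then $s\sim t$.
\end{claim}
\begin{proof}
Let $H=\{\vec h\in\N^d\mid s+\vec h\sim s\}$. This set contains $\vec 0$ and is closed under addition by~\eqref{eq:shift}. Hence $G=\{\vec h-\vec h'\mid\vec h,\vec h'\in H\}$ is a subgroup of $\Z^d$.

Since $s\in X_n(t)$ for some $n$, we can fix $\vec v\in\N^d$ with $s+\vec v\sim t$. For every large $n$ we have $t\in X_n(s)$, so there is $\vec u\in\N^d$ with
\[
s+\vec v+n\vec u\ \sim\ t+n\vec u\ \sim\ s.
\]
This means $\vec v+n\vec u\in H$, and so $\vec v\in G+n\Z^d$. By Fact~\ref{fact:group}, we can write $\vec v=\vec h-\vec h'$ with $\vec h,\vec h'\in H$. Shifting $s\sim s+\vec h'$ by $\vec v$, we conclude that
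\[
t\ \sim\ s+\vec v\ \sim\ s+\vec h'+\vec v\ =\ s+\vec h\ \sim\ s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invariant}]
Since $s\not\sim t$, Claim~\ref{clm:modulus} gives arbitrarily large $n$ with $t\notin X_n(s)$ or $s\notin X_n(t)$. For such $n$, one of these two sets contains exactly one of $s$ and $t$. By Claim~\ref{clm:closed}, both sets are $n$-invariants once $n$ is large enough.
\end{proof}

This completes the proofs of Lemma~\ref{lem:equivalence} and Theorem~\ref{thm:main}.

\begin{remark}
Both hypotheses of Claim~\ref{clm:modulus} are needed. Take one counter, a loop with effect $+1$ at a state $p$, a transition with effect $+1$ from $p$ to another state $q$, and their reverses. Then $s=p(0)$ reaches $q(n)$ for every $n\ge1$, so $t=q(0)$ lies in every $X_n(s)$. However, $s\not\sim t$, and the invariant that shows this is $X_n(t)=\{t\}$.
\end{remark}

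\section{Integer VASS}\label{sec:zvass}

In an \emph{integer VASS}, counters range over $\Z$ rather than $\N$. The following lemma is the first stage of the proof in~\cite{OZ26}. It follows from an easier version of the argument above, with no threshold.

\begin{lemma}
The languages of two alphabetically bidirected integer VASS are regularly separable exactly when they are disjoint.
\end{lemma}
\begin{proof}
Let $\equiv_n$ now be congruence modulo $n$ on each counter. The proof of Lemma~\ref{lem:equivalence} applies unchanged, so we only need Proposition~\ref{prop:invariant} for integer VASS.

Here~\eqref{eq:shift} holds for all $\vec u\in\Z^d$. Hence $Y_n=\{c\mid c+n\vec u\sim s\text{ for some }\vec u\in\Z^d\}$ is an $n$-invariant containing $s$, and $G=\{\vec h\in\Z^d\mid s+\vec h\sim s\}$ is a group. Suppose that $t\in Y_n$ for all $n\ge1$. The case $n=1$ gives $t\sim s+\vec v$ for some $\vec v\in\Z^d$. Then $t\in Y_n$ says that $\vec v\in G+n\Z^d$. By Fact~\ref{fact:group} we get $\vec v\in G$, and so $t\sim s$.
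\end{proof}

\section{Conclusion}

Disjointness of two alphabetically bidirected VASS is always witnessed by counting up to a threshold and modulo a number. Apart from the finiteness of the state set, the proof uses just two properties of reachability in the product: it is an equivalence relation, and it satisfies~\eqref{eq:shift}. Zero tests destroy the second property, and indeed Lemma~\ref{lem:equivalence} fails for one-counter automata~\cite{OZ26}.

The decision procedure needs no bound on $n$, and we have not derived one. When a separator exists, it can be computed by trying $n=1,2,\ldots$ in turn. The automaton $A$ is itself alphabetically bidirected, so each test of $L(A)\cap L(V_2)=\emptyset$ is an instance of bidirected reachability.

\end{document}
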